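# The spectrum of the Hanoi Towers graphs from one identity for three involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigorchuk and Šunić determined the spectra of the finite and infinite Schreier graphs of the Hanoi Towers group on three pegs, together with the limiting spectral measure. We give a short, self-contained proof of their whole theorem. It rests on one identity, which holds for any three involutions and treats the finite and infinite graphs at once.

## 1. Introduction

### The theorem

Let $X=\{0,1,2\}$. The Hanoi Towers group $H^{(3)}$ is generated by three involutions $s_0,s_1,s_2$. They act on finite and infinite words over $X$ by

$$
s_x(xw)=x\,s_x(w),\qquad s_x(yw)=zw\qquad\text{whenever }\{x,y,z\}=X. \tag{1}
$$

Thus $s_x$ changes the first letter that differs from $x$, and fixes any word with no such letter.

Let $\Gamma_n$ be the graph of this action on $X^n$, and let $\Gamma$ be its graph on the orbit $\Omega$ of $0^\infty=000\cdots$. Their adjacency operators $T_n$ and $T_\infty$ are the sum $s_0+s_1+s_2$ acting on $\ell^2(X^n)$ and $\ell^2(\Omega)$. A loop therefore counts once. The Markov operators are obtained by dividing by 3.

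Put

$$
f(t)=t^2-t-3,\qquad a_m=\frac{3^{m-1}+3}{2},\qquad b_m=\frac{3^{m-1}-1}{2}.
$$

Write $f^i$ for the $i$-th iterate of $f$, and let $I=\bigcup_{i\ge0}f^{-i}(0)$. Let $J$ be the Julia set of $f$, that is, the boundary of the set of complex numbers with bounded orbit.

**Theorem** (Grigorchuk–Šunić [7, Theorem 2.3], [8, Theorem 1.1]).

**(A)** *For $n\ge1$, the spectrum of $T_n$ has $3\cdot2^{n-1}-1$ elements and equals*

$$
\{3\}\cup\bigcup_{i=0}^{n-1}f^{-i}(0)\cup\bigcup_{j=0}^{n-2}f^{-j}(-2).
$$

*Each of the $2^i$ points of $f^{-i}(0)$ has multiplicity $a_{n-i}$, and each of the $2^j$ points of $f^{-j}(-2)$ has multiplicity $b_{n-j}$.*

**(B)** *The spectrum of $T_\infty$ is*

$$
\overline{\{3\}\cup\bigcup_{i\ge0}f^{-i}\{0,-2\}}=\overline I=I\sqcup J.
$$

*The points of $I$ are isolated, the set of accumulation points of $I$ is $J$, and $J$ is a Cantor set.*

**(C)** *The normalized eigenvalue counting measures $\nu_n$ of $T_n$ converge. Their limit, the KNS measure, is concentrated on $\bigcup_{i\ge0}f^{-i}\{0,-2\}$ and gives mass $1/(6\cdot3^i)$ to each point of $f^{-i}\{0,-2\}$.*

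### Previous proofs

The theorem was announced in [7] and proved in [8]. That proof introduces a second spectral parameter and takes a Schur complement in a $9\times9$ block matrix. The result is a rational map of the plane, which is shown to be semi-conjugate to $f$. The factors of the determinant are then tracked under this map. Part (B) also uses amenability, an approximation theorem from [1], and results of complex dynamics. Dang, Grigorchuk and Lyubich [5] develop the two-dimensional method further.

Iterated quadratic polynomials appeared earlier in spectral decimation on Sierpiński-type graphs; see Cosenza and Kapral [4] and Teplyaev [13]. The shortest arguments I know use the fact that replacing each vertex of a cubic graph by a triangle pulls its spectrum back by $f$, apart from the values $0$ and $-2$. There are two versions.

* **Line graphs.** Shirai [10] relates the spectrum of an infinite regular graph to those of its subdivision, line and para-line graphs. In [11] he treats the Sierpiński lattice by a fixed-point argument. Farrokhi, Ghorbani, Maimani and Rahimi Mahid [6, §2] use line graphs for finite regularized Sierpiński graphs. They construct an isomorphism with the line graph of a subdivision, and then use two incidence matrices, a Schur complement and two applications of Sylvester's determinant identity. Their graphs have no loops, and for $\Gamma_n$ itself they refer to Grigorchuk and Šunić.
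* **Intertwining.** Quint [9] treats the closely related Pascal graph, for which he also obtains much finer results. He starts from an intertwining relation. To pass from it to the spectrum, he proves two lemmas that use Runge's theorem and the spectral theorem, and further lemmas about graphs.

### What is new

The contribution is a simpler proof of (A)–(C). We obtain the relation between consecutive levels directly from (1). The only ingredients are $s_x^2=1$ and one exchange of $AB$ with $BA$ (Lemma 1).

There are no auxiliary graphs, incidence matrices, invariant subspaces or extra parameters. Loops need no separate treatment, and the multiplicities come from the fact that each generator fixes exactly one word of each length. The same lemma applies to $T_\infty$, so we need neither amenability, finite approximation nor the spectral theorem. The required facts about $f$ are proved directly (Lemma 2).

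Two ideas are borrowed. Inverting a linear expression in an involution and then exchanging factors is familiar from proofs of the Ihara–Bass formula [2]. Viewing the infinite graph as a fixed point of the recursion is the approach of [11] and [9].

## 2. The identity

Let $W$ be $X^n$ or $\Omega$. By (1), the three neighbours of $xw$ are $x\,s_x(w)$, $yw$ and $zw$. Identify $\ell^2(XW)$ with $\ell^2(W)^3$ by sorting words according to their first letter. The adjacency operators on $W$ and on $XW$ are then

$$
T=s_0+s_1+s_2,\qquad
\widehat T=\begin{pmatrix}s_0&1&1\\1&s_1&1\\1&1&s_2\end{pmatrix}. \tag{2}
$$

We use one textbook fact. For bounded operators $A\colon H\to H'$ and $B\colon H'\to H$, the operator $1-AB$ is invertible if and only if $1-BA$ is. Indeed, $(1-BA)^{-1}=1+B(1-AB)^{-1}A$. In finite dimension, $\det(1-AB)=\det(1-BA)$, which is Sylvester's identity.

**Lemma 1.** *Let $s_0,s_1,s_2$ be bounded operators on a Hilbert space $H$ with $s_x^2=1$. Define $T$ and $\widehat T$ by (2), and let $t\in\mathbb C\setminus\{0,-2\}$. Then $t-\widehat T$ is invertible if and only if $f(t)-T$ is. If $d=\dim H$ is finite, then*

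$$
\det(t-\widehat T)=\frac{\prod_{x\in X}\det(t+1-s_x)}{\big(t(t+2)\big)^{d}}\;\det\big(f(t)-T\big).
$$

*Proof.* Let $D=\operatorname{diag}(t+1-s_x)_{x\in X}$. Define $P\colon H\to H^3$ by $Pv=(v,v,v)$, so that every block of $PP^*$ is $1$. Since $s_x^2=1$,

$$
(t+1-s_x)^{-1}=\frac{t+1+s_x}{t(t+2)}.
$$

So $D$ is invertible, and

$$
t-\widehat T=D-PP^*=D\,(1-D^{-1}PP^*),
$$

while

$$
1-P^*D^{-1}P=1-\frac{3(t+1)+T}{t(t+2)}=\frac{f(t)-T}{t(t+2)}.
$$

Apply the fact above with $A=D^{-1}P$ and $B=P^*$. ∎

## 3. The polynomial $f$

The following facts are standard. We prove them to keep the paper self-contained.

**Lemma 2.**

1. *The sets $\{3\}$, $f^{-i}(0)$ and $f^{-j}(-2)$, for $i,j\ge0$, are pairwise disjoint. They have $1$, $2^i$ and $2^j$ elements respectively.*
2. *$J$ is a Cantor set and consists of all points with bounded orbit.*
3. *$I$ is disjoint from $J$, and its set of accumulation points is $J$.*

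*Proof.* Let $r(z)=|z-\frac12|-\frac52$. The set $U=\{r\le0\}$ is the closed disc with diameter $[-2,3]$. From $f(z)-\frac12=(z-\frac12)^2-\frac{15}4$ we get

$$
r(f(z))\ge|z-\tfrac12|^2-\tfrac{25}4=r(z)^2+5r(z)\ge5r(z).
$$

Hence $f^{-1}(U)\subset U$, and the set of points with bounded orbit is $K=\bigcap_m f^{-m}(U)$.

On $U$ we have $\operatorname{Re}(z+\frac{13}4)\ge\frac54$. So the two inverse branches

$$
g_\pm(z)=\tfrac12\pm\sqrt{z+\tfrac{13}4}
$$

map $U$ injectively into itself, have disjoint images, and satisfy $|g_\pm'|\le5^{-1/2}$.

Therefore $f^{-m}(U)$ is the disjoint union of the $2^m$ compact *cells* $g_{\varepsilon_1}\circ\cdots\circ g_{\varepsilon_m}(U)$ of depth $m$. Each has diameter at most $5^{1-m/2}$. Each contains two cells of depth $m+1$, exactly one point of $f^{-m}(0)$, and exactly one point of $f^{-m}(-2)$.

(1) The cardinalities follow from the last sentence. The orbits of $0$ and $-2$ are

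$$
0\mapsto-3\mapsto9\mapsto\cdots\to\infty,\qquad -2\mapsto3\mapsto3\mapsto\cdots.
$$

Thus any orbit visits $\{0,-2\}$ at most once, and the orbit of $3$ never does. This gives disjointness.

(2) Nested sequences of cells give a homeomorphism from $\{+,-\}^{\mathbb N}$ onto $K$. So $K$ is a Cantor set. It has no interior, and hence $J=\partial K=K$.

(3) Points of $I$ have unbounded orbits, so $I\cap J=\varnothing$. Every cell of depth $m$ meets both $J$ and the finite set $f^{-m}(0)$, and these cells cover both sets. So every point of either set lies within $5^{1-m/2}$ of the other set. Since $J$ is closed and disjoint from $I$, the accumulation points of $I$ are exactly the points of $J$. ∎

## 4. Proof of the theorem

### (A) The finite graphs

Let $\chi_n(t)=\det(t-T_n)$, so that $\chi_0(t)=t-3$. On $X^n$, the involution $s_x$ fixes only the word $x^n$ and exchanges the other words in pairs. Hence

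$$
\det(t+1-s_x)=t^{(3^n+1)/2}\,(t+2)^{(3^n-1)/2}.
$$

Since $T_{n+1}=\widehat{T_n}$, Lemma 1 gives, for $n\ge0$ and $t\ne0,-2$,

$$
\chi_{n+1}(t)=t^{a_{n+1}}\,(t+2)^{b_{n+1}-1}\,\chi_n(f(t)).
$$

Using $f(t)-3=(t-3)(t+2)$, we obtain by induction the polynomial identity

$$
\chi_n(t)=(t-3)\prod_{i=0}^{n-1}\big(f^i(t)\big)^{a_{n-i}}\big(f^i(t)+2\big)^{b_{n-i}}.
$$

By Lemma 2(1), the polynomials $t-3$, $f^i(t)$ and $f^j(t)+2$ have simple roots, and no two of them share a root. All the exponents are positive except $b_1=0$. This gives the stated eigenvalues and multiplicities. The number of distinct eigenvalues is

$$
1+(2^n-1)+(2^{n-1}-1)=3\cdot2^{n-1}-1.
$$

### (B) The infinite graph

The orbit $\Omega$ consists of the words that end in $0^\infty$. It contains no others, because a generator changes at most one letter. For the converse, note that $0w,1w,2w$ are mutually adjacent and that $s_x(xw)=x\,s_x(w)$. So the set $\{w:Xw\subset\Omega\}$ contains $0^\infty$ and is invariant under the generators. Hence $X\Omega\subset\Omega$, and $\Omega$ contains every word ending in $0^\infty$.

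In particular $X\Omega=\Omega$, so $\widehat{T_\infty}$ is unitarily equivalent to $T_\infty$. By Lemma 1, the compact set $\Sigma=\operatorname{spec}T_\infty$ satisfies

$$
t\in\Sigma\iff f(t)\in\Sigma\qquad(t\ne0,-2). \tag{3}
$$

Next we show that $0\in\Sigma$. Let $\delta_y$ be the indicator function of the word $y0^\infty$, and put

$$
v_0=-2\delta_0-\delta_1-\delta_2,\qquad v_1=\delta_0+\delta_2,\qquad v_2=\delta_0+\delta_1.
$$

Then $s_xv_x=v_x$ for each $x$, and $v_0+v_1+v_2=0$. By (2), $\widehat{T_\infty}(v_0,v_1,v_2)=0$.

Since $-2\notin I$, induction using (3) now gives $I\subset\Sigma$. By Lemma 2(3), $I\cup J=\overline I\subset\Sigma$.

Conversely, let $t\in\Sigma\setminus I$, so that the orbit of $t$ avoids $0$. If the orbit meets $-2$, it is eventually equal to $3$. Otherwise it stays in $\Sigma$ by (3). In both cases it is bounded, so $t\in J$.

Thus $\Sigma=\overline I=I\sqcup J$. The point $3$ and all iterated preimages of $-2$ have bounded orbits and so lie in $J$. The two closures in (B) are therefore equal. The remaining assertions follow from Lemma 2(2) and (3).

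### (C) The KNS measure

Let $\nu$ give mass $1/(6\cdot3^i)$ to each of the $2^{i+1}$ points of $f^{-i}\{0,-2\}$, for every $i\ge0$. Its total mass is $\frac13\sum_{i\ge0}(2/3)^i=1$.

For $t\in f^{-i}\{0,-2\}$ and $n>i$, part (A) shows that $\nu_n\{t\}$ is $a_{n-i}/3^n$ or $b_{n-i}/3^n$. Both tend to $\nu\{t\}$. Since $\nu_n$ and $\nu$ are probability measures, dominated convergence gives

$$
\sum_t\big|\nu\{t\}-\nu_n\{t\}\big|=2\sum_t\max\big(\nu\{t\}-\nu_n\{t\},\,0\big)\longrightarrow0.
$$

So $\nu_n\to\nu$, even in total variation. This completes the proof of the theorem. ∎

**Remark.** The same computation gives the two-parameter factorization on which [8] is built. Replace the off-diagonal blocks of $\widehat{T_n}$ by a scalar $y$, and call the result $T_{n+1}(y)$. With $D=\operatorname{diag}(t+y-s_x)$ we have $t-T_{n+1}(y)=D-yPP^*$ and

$$
1-yP^*D^{-1}P=\frac{t^2-ty-2y^2-1-yT_n}{(t+y)^2-1}.
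$$

Hence

$$
\det\big(t-T_{n+1}(y)\big)=(t+y-1)^{a_{n+1}}(t+y+1)^{b_{n+1}-1}\prod_\theta\big(t^2-ty-2y^2-1-\theta y\big),
$$

where $\theta$ runs over the eigenvalues of $T_n$ with multiplicity. The quadratic factors define the hyperbolae of [7, 8]. They are level curves of $(t^2-ty-2y^2-1)/y$, the function used as the semi-conjugacy in [8].

## Appendix. Growth and diameters

The note [7] also states two metric results for $k\ge3$ pegs (Theorems 2.1 and 2.2). Let $\gamma(R)$ be the size of the ball of radius $R$ about $0^\infty$, and let $d(n)$ be the diameter of the graph of $n$-disk configurations. The results say that, for fixed $k$,

$$
\log\gamma(R)=\Theta\big((\log R)^{k-2}\big),\qquad \log d(n)=\Theta\big(n^{1/(k-2)}\big). \tag{4}
$$

They are independent of the spectral theorem, and we include a short proof for completeness. The ideas are known. Part (a) below is a form of the halving argument of Szegedy [12] and Chen and Shen [3], and part (b) is the Frame–Stewart strategy.

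For $k\ge2$ and $h\ge0$, put $N_k(h)=\sum_{j=0}^{k-2}\binom hj$. Then $N_2(h)=N_k(0)=1$. For $k\ge3$ and $h\ge1$,

$$
N_k(h)=N_k(h-1)+N_{k-1}(h-1).
$$

**Lemma 3.** *The following hold on $k$ pegs.*

*(a) A sequence of at most $2^h$ legal moves, from any configuration, moves at most $N_k(h)$ distinct disks.*

*(b) A tower of at most $N_k(h)$ disks can be transferred to any other peg in at most $3^h$ moves.*

*Proof.* Both statements are clear for $h=0$. They are also clear for $k=2$, where only the smallest disk can move. Let $k\ge3$ and $h\ge1$, and use induction on $h$.

(a) Cut the sequence into two parts of at most $2^{h-1}$ moves each. Let $E$ and $F$ be the sets of disks moved in the two parts. If $E=F$, we are done by induction. Otherwise, name the parts so that the smallest disk $e$ of the symmetric difference lies in $E$.

Throughout the part that moves $F$, the disk $e$ rests on one peg. The disks of $F\setminus E$ are larger than $e$, so they can neither enter nor leave that peg. Each of them moves, so none of them lies on it. Deleting all other disks from this part therefore leaves a legal sequence on $k-1$ pegs. Hence

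$$
|E\cup F|=|E|+|F\setminus E|\le N_k(h-1)+N_{k-1}(h-1).
$$

(b) Move the top $N_k(h-1)$ disks, or all of them if there are fewer, to a third peg. Move the rest to the target without using that peg. Then move the first group to the target. Each stage takes at most $3^{h-1}$ moves. ∎

Fix $k\ge3$ and let $N=N_k(h)$, so that $N\le2^h$. Starting from $0^\infty$, a disk can move only after all smaller disks have moved. By (a), the first $2^h$ moves therefore affect only the $N$ smallest disks.

Conversely, let $n\le N$. We can reach any placement $x_1\cdots x_n$ of the $n$ smallest disks by moving the tower of disks $1,\dots,i$ to peg $x_i$, for $i=n,n-1,\dots,1$. By (b), this takes at most $N3^h\le6^h$ moves.

Finally, any path from $0^n$ to $1^n$ moves all $n$ disks. Together these facts give

$$
\gamma(2^h)\le k^N\le\gamma(6^h),\qquad d(n)\le2\cdot6^h\ \text{ if }n\le N,\qquad d(n)>2^h\ \text{ if }n>N.
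$$

Since $N_k(h)=\Theta(h^{k-2})$, both estimates in (4) follow.

## References

1. L. Bartholdi, R. Grigorchuk, *On the spectrum of Hecke type operators related to some fractal groups*, Tr. Mat. Inst. Steklova 231 (2000), 5–45.
2. H. Bass, *The Ihara–Selberg zeta function of a tree lattice*, Internat. J. Math. 3 (1992), 717–797.
3. X. Chen, J. Shen, *On the Frame–Stewart conjecture about the Towers of Hanoi*, SIAM J. Comput. 33 (2004), 584–589.
4. M. G. Cosenza, R. Kapral, *Coupled maps on fractal lattices*, Phys. Rev. A 46 (1992), 1850.
5. N.-B. Dang, R. Grigorchuk, M. Lyubich, *Self-similar groups and holomorphic dynamics: renormalization, integrability, and spectrum*, arXiv:2010.00675.
6. M. Farrokhi D. G., E. Ghorbani, H. R. Maimani, F. Rahimi Mahid, *Some algebraic properties of Sierpiński-type graphs*, arXiv:1908.04037.
7. R. Grigorchuk, Z. Šuniḱ, *Asymptotic aspects of Schreier graphs and Hanoi Towers groups*, C. R. Math. Acad. Sci. Paris 342 (2006), 545–550; arXiv:math/0601592.
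8. R. Grigorchuk, Z. Šunić, *Schreier spectrum of the Hanoi Towers group on three pegs*, Proc. Sympos. Pure Math. 77 (2008), 183–198; arXiv:0711.0068.
9. J.-F. Quint, *Analyse harmonique sur le graphe de Pascal*, arXiv:0709.0240.
10. T. Shirai, *The spectrum of infinite regular line graphs*, Trans. Amer. Math. Soc. 352 (2000), 115–132.
11. T. Shirai, *The spectrum of the infinitely extended Sierpinski lattice* (in Japanese), RIMS Kôkyûroku 1275 (2002), 119–125.
12. M. Szegedy, *In how many steps the $k$ peg version of the Towers of Hanoi game can be solved?*, STACS 99, Lecture Notes in Comput. Sci. 1563 (1999), 356–361.
13. A. Teplyaev, *Spectral analysis on infinite Sierpiński gaskets*, J. Funct. Anal. 159 (1998), 537–567.
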